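# A short proof of temperature-only data assimilation for the 3D planetary geostrophic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhat, Lunasin and Titi proved that nudging with coarse temperature observations alone recovers the whole state of the viscous planetary geostrophic model at an exponential rate. We give a short, self-contained proof. One integration by parts in the vertical variable shows that hydrostatic advection is a bounded trilinear form on $H^1\times H^1\times H^1$. A single differential inequality then gives existence, uniqueness, continuous dependence and convergence. We also obtain an explicit rate, for every weak reference solution.

## 1. Known results and what is new

Charney, Halem and Jastrow [4] suggested that, in simple atmospheric models, the temperature history determines the other state variables. Farhat, Lunasin and Titi [7] proved this for the viscous planetary geostrophic model, using the nudging scheme of Azouani, Olson and Titi [1]. They showed that, for a reference solution on the global attractor, the temperature-nudged system is globally well posed and converges exponentially to that solution.

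The proof in [7] is the simplest I know of. It follows Cao and Titi [3], and its energy estimate rests on four imported results:

1. $H^2$ regularity for the velocity problem on a cylinder;
2. the anisotropic trilinear inequality of [3], which needs that $H^2$ norm;
3. the bounds on the global attractor from [3];
4. the generalized Gronwall lemma of Jones and Titi [8].

The Galerkin construction is indicated in [7] but not carried out. The recent abstract framework [6] does not contain the theorem, since it assumes the nonlinear estimates and requires a reference solution that is square integrable on $(0,\infty)$. Data assimilation for this model is also treated in [11], which I have not been able to consult.

**What is new.** Our proof of well-posedness in the energy class and of convergence uses none of 1–4.

- Items 1 and 2 are replaced by Lemma 1, which needs only the $H^1$ norm of the velocity. Lax–Milgram supplies that norm.
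- Items 3 and 4 are replaced by the energy identity for the physical temperature and the ordinary Gronwall inequality.

I have not found Lemma 1 in the literature. The usual estimates put one argument in $H^2$; see [3] or, recently, [9, §2.2]. The lemma exploits a Jacobian cancellation, in the spirit of compensated compactness [5]. The treatment of the nudging term comes from [1], and the explicit pressure in Lemma 2 comes from [3, 7].

The definition of weak solution in [7] also lists $H^2$ regularity of the velocity. To obtain the full theorem we verify this in a last step, on which nothing else depends.

## 2. Statement

Let $\Omega=M\times(-H,0)$, where $M\subset\mathbb R^2$ is a smooth bounded domain or the unit square. The operators $\nabla$ and $\Delta$ are horizontal. Put
$$
J\varphi=\int_{-H}^z\varphi\,d\xi,\qquad \overline\varphi=\frac1H\int_{-H}^0\varphi\,dz,\qquad w(v)=-J(\nabla\cdot v),\qquad v^\perp=(-v_2,v_1).
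$$
Let $L_1=-A_h\Delta-A_v\partial_z^2$ and $L_2=-K_h\Delta-K_v\partial_z^2$. The nudged system is
$$
\begin{aligned}
&\nabla(q_s-J\eta)+fv^\perp+L_1v=0,\qquad \nabla\cdot\overline v=0,\\
&\partial_t\eta+L_2\eta+v\cdot\nabla\eta+w(v)\partial_z\eta=Q-\mu I_h(\eta-T),
\end{aligned}\tag{1}
$$
where $q_s$ is independent of $z$. The boundary conditions are
$$
\begin{aligned}
&A_v\partial_zv=\tau,\quad K_v\partial_z\eta=\alpha(T^*-\eta)&&\text{on the top},\\
&\partial_zv=0,\quad \partial_z\eta=0&&\text{on the bottom},\\
&v\cdot n=0,\quad \partial_nv\times n=0,\quad \partial_n\eta=0&&\text{on the side}.
\end{aligned}
$$
The constants $A_h,A_v,K_h,K_v,\alpha$ are positive, and $f=f_0(\beta+y)$. As in [7], $Q\in L^2(\Omega)$, $\tau\in H^1_0(M)^2$, and $T^*\in H^2(M)$ with $\partial_nT^*=0$.

A *reference solution* $(p_s,u,T)$ is a solution of the system without the nudging term. It therefore also solves (1).

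### Norms and forms

Write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2(\Omega)$. On $X=H^1(\Omega)$ put
$$
a(\theta,\psi)=K_h(\nabla\theta,\nabla\psi)+K_v(\partial_z\theta,\partial_z\psi)+\alpha\int_{z=0}\theta\psi,\qquad \|\psi\|^2=a(\psi,\psi).
$$
Let $\widetilde K=\max\{2H/\alpha,\,2H^2/K_v\}$. Integrating $\partial_z\psi$ down from the top gives
$$
\sup_z\|\psi(\cdot,z)\|_{L^2(M)}^2\le 2\|\psi(\cdot,0)\|_{L^2(M)}^2+2H|\partial_z\psi|^2\le \frac{\widetilde K}{H}\|\psi\|^2. \tag{2}
$$
Hence $|\psi|^2\le\widetilde K\|\psi\|^2$, and $\|\cdot\|$ is equivalent to the $H^1$ norm. The thermal forcing $G(\psi)=(Q,\psi)+\alpha\int_{z=0}T^*\psi$ satisfies
$$
|G(\psi)|\le g\|\psi\|,\qquad g:=\widetilde K^{1/2}|Q|+\alpha^{1/2}\|T^*\|_{L^2(M)}.
$$
Finally, define
$$
\begin{aligned}
&W=\{v\in H^1(\Omega)^2: v\cdot n=0\text{ on the side}\},\qquad V=\{v\in W:\nabla\cdot\overline v=0\},\\
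&\ell(v,\phi)=A_h(\nabla v,\nabla\phi)+A_v(\partial_zv,\partial_z\phi)+(fv^\perp,\phi),\\
&b(v,\theta,\psi)=\int_\Omega\big(v\cdot\nabla\theta+w(v)\partial_z\theta\big)\psi .
\end{aligned}
$$

### Weak solutions

A *weak solution* of (1) on $[0,S]$ is a triple $(q_s,v,\eta)$ with
$$
\eta\in C([0,S];L^2)\cap L^2(0,S;X),\qquad v\in C([0,S];V),\qquad q_s\in C([0,S];L^2(M)), \tag{3}
$$
$$
v\in L^2(0,S;H^2),\qquad q_s\in L^2(0,S;H^1(M)), \tag{4}
$$
such that, for all $\phi\in W$ and $\psi\in C^\infty(\overline\Omega)$,
$$
\ell(v,\phi)=(q_s-J\eta,\nabla\cdot\phi)+\int_{z=0}\tau\cdot\phi, \tag{5}
$$
$$
\frac d{dt}(\eta,\psi)+a(\eta,\psi)+b(v,\eta,\psi)=G(\psi)-\mu\big(I_h(\eta-T),\psi\big). \tag{6}
$$

**Theorem.** *There is a constant $\kappa>0$, depending only on $\Omega,A_h,A_v,K_h,K_v,\alpha$, with the following property. Let $(p_s,u,T)$ be any weak reference solution on $[0,\infty)$. Let $\mu>0$, and let $I_h:X\to L^2(\Omega)$ be linear, with*
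$$
|\psi-I_h\psi|\le c_0h\|\psi\|\quad(\psi\in X),\qquad \mu c_0^2h^2\le1. \tag{7}
$$
*Then for every $\eta_0\in L^2(\Omega)$ and $S>0$, system (1) has a unique weak solution on $[0,S]$ with $\eta(0)=\eta_0$, the pressure being unique up to a function of time. The pair $(v,\eta)\in C([0,S];V\times L^2)$ depends continuously on $\eta_0$. For all $t\ge0$,*
$$
\begin{aligned}
|\eta(t)-T(t)|^2&\le |\eta_0-T(0)|^2\,e^{2\kappa^2|T(0)|^2}\,e^{-(\mu-2\kappa^2g^2)t},\\
\|v(t)-u(t)\|_{H^1}&\le C\,|\eta(t)-T(t)|.
\end{aligned}\tag{8}
$$
*In particular, both errors decay exponentially if $\mu>2\kappa^2g^2$.*

Section 5 checks that this contains the main theorem of [7].

### Textbook tools

We use the Poincaré and Gronwall inequalities, Lax–Milgram, and the Sobolev embeddings $H^1(\Omega)\subset L^4(\Omega)$ and $W^{1,1}(M)\subset L^2(M)$. We also use the following facts.

**(A)** The space $E=\{\chi\in L^2(0,S;X):\chi'\in L^2(0,S;X')\}$ embeds continuously in $C([0,S];L^2)$ and compactly in $L^2(0,S;L^2)$. Its elements satisfy $\frac d{dt}|\chi|^2=2\langle\chi',\chi\rangle$. See [10, Ch. III, §§1–2].

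**(B)** On a smooth bounded domain, a weak solution of the scalar Poisson equation with source $r\in L^2$ and homogeneous Dirichlet or Neumann data satisfies $\|s\|_{H^2}\le C(\|r\|_{L^2}+\|s\|_{H^1})$. The estimate is local in nature. See [2, §9.6]. We use it only to check (4).

## 3. Two lemmas

**Lemma 1.** *For $v\in V$ and $\theta,\psi\in C^\infty(\overline\Omega)$,*
$$
b(v,\theta,\theta)=0,\qquad |b(v,\theta,\psi)|\le C\|v\|_{H^1}\|\theta\|\,\|\psi\|.
$$

*Proof.* The function $w=w(v)$ vanishes on the top and bottom, and $\partial_zw=-\nabla\cdot v$. Hence $2b(v,\theta,\theta)=-\int_\Omega(\nabla\cdot v+\partial_zw)\theta^2=0$.

The horizontal part of $b(v,\theta,\psi)$ is bounded by $\|v\|_{L^4}|\nabla\theta|\,\|\psi\|_{L^4}$, which suffices. For the vertical part, let $z_0\in[-H,0]$ minimize $m(z)=\|\nabla\theta(\cdot,z)\|_{L^2(M)}$, and put
$$
F=\int_{z_0}^z\psi\,\partial_z\theta\,d\xi .
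$$
Then
$$
\int_\Omega w\,\psi\,\partial_z\theta=(w,\partial_zF)=(\nabla\cdot v,F),
$$
so it is enough to prove $|F|\le C\|\theta\|\|\psi\|$.

Differentiate $F$ horizontally, and integrate the term $\psi\,\partial_z\nabla\theta$ by parts in the vertical variable:
$$
\nabla F=\big[\psi\nabla\theta\big]_{z_0}^{z}+\int_{z_0}^z\big(\partial_z\theta\,\nabla\psi-\partial_z\psi\,\nabla\theta\big)\,d\xi .
$$
No second derivatives remain. By the Sobolev embedding, Cauchy–Schwarz, (2) and $m(z_0)\le m(z)$,
$$
\|F(\cdot,z)\|_{L^2(M)}\le C\|F(\cdot,z)\|_{W^{1,1}(M)}\le C\|\psi\|\big(m(z)+\|\theta\|\big).
$$
Now square and integrate in $z$, using $\int_{-H}^0m^2\,dz=|\nabla\theta|^2$. ∎

By density, $b$ extends to $V\times X\times X$ with the same two properties. For smooth $\psi$ the extension equals the original integral, because both are continuous in $\theta\in X$.

**Lemma 2.** *There is a bounded linear map $\mathcal U:L^2(\Omega)\to V$ such that, for each $\chi\in L^2(\Omega)$, the solutions $(U,P)\in V\times L^2(M)$ of*
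$$
\ell(U,\phi)=(P-J\chi,\nabla\cdot\phi)\qquad(\phi\in W) \tag{9}
$$
*are exactly $U=\mathcal U\chi$, $P=\overline{J\chi}+\text{const}$.*

*Proof.* The closed subspace $W\subset H^1(\Omega)^2$ contains no nonzero constant field, and $U^\perp\cdot U=0$. So $\ell$ is coercive on $W$ by Poincaré's inequality. For $P=\overline{J\chi}$, Lax–Milgram gives a solution $U=\mathcal U\chi\in W$ of (9), with $\|U\|_{H^1}\le C|\chi|$ and $C$ independent of $f$.

Take $\phi=\overline U$ in (9). The right side vanishes, since $P-J\chi$ has zero vertical mean. The left side is $A_h|\nabla\overline U|^2$, since $f$ is independent of $z$. Thus $\nabla\overline U=0$, and $U\in V$.

The difference $(U',P')$ of two solutions satisfies $\ell(U',U')=(P',\nabla\cdot\overline{U'})=0$. Hence $U'=0$, and then $\nabla P'=0$. Conversely, adding a constant to $P$ does not change (9). ∎

Together, the lemmas give a constant $\kappa$ such that
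$$
|b(\mathcal U\chi,\theta,\psi)|\le\kappa\,|\chi|\,\|\theta\|\,\|\psi\|\qquad(\chi\in L^2,\ \theta,\psi\in X). \tag{10}
$$

## 4. Proof of the theorem

By (3), (6) and Lemma 1, the temperature of every weak solution lies in $E$, and (6) extends to all $\psi\in X$. Fact (A) therefore justifies the energy identities below.

### Step 1. Uniqueness and continuous dependence

Let $(q_s,v,\eta)$ and $(\hat q_s,\hat v,\hat\eta)$ be weak solutions of (1), and put $\chi=\eta-\hat\eta$. By (5) and Lemma 2, $v-\hat v=\mathcal U\chi$, and $q_s-\hat q_s=\overline{J\chi}$ up to a function of time. Subtracting the two equations (6) gives, for $\psi\in X$,
$$
\langle\chi',\psi\rangle+a(\chi,\psi)+b(\hat v+\mathcal U\chi,\chi,\psi)+b(\mathcal U\chi,\hat\eta,\psi)+\mu(I_h\chi,\psi)=0. \tag{11}
$$
Take $\psi=\chi$. The first $b$ term vanishes. By (10), (7) and $\mu c_0h\le\sqrt\mu$,
$$
\begin{aligned}
\frac12\frac d{dt}|\chi|^2+\|\chi\|^2+\mu|\chi|^2
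&\le\big(\kappa\|\hat\eta\|+\sqrt\mu\,\big)|\chi|\,\|\chi\|\\
&\le\frac34\|\chi\|^2+\Big(\kappa^2\|\hat\eta\|^2+\frac\mu2\Big)|\chi|^2 .
\end{aligned}
$$
That is,
$$
\frac d{dt}|\chi|^2+\frac12\|\chi\|^2\le\big(2\kappa^2\|\hat\eta\|^2-\mu\big)|\chi|^2 . \tag{12}
$$
Gronwall's inequality yields
$$
|\chi(t)|^2\le|\chi(0)|^2\exp\Big(2\kappa^2\int_0^t\|\hat\eta\|^2\,ds-\mu t\Big). \tag{13}
$$
Since $\hat\eta\in L^2(0,S;X)$ and $\mathcal U$ is bounded, this proves uniqueness and continuous dependence.

### Step 2. Convergence

Testing the equation for $T$ with $T$ gives
$$
\frac12\frac d{dt}|T|^2+\|T\|^2=G(T)\le\frac12g^2+\frac12\|T\|^2 .
$$
Hence $\int_0^t\|T\|^2\,ds\le|T(0)|^2+g^2t$. The reference solution solves (1), so we may take $\hat\eta=T$ in (13). This gives the first bound in (8). The second follows from $v-u=\mathcal U(\eta-T)$.

### Step 3. Existence

We solve (11) with $(\hat v,\hat\eta)=(u,T)$ and $\chi(0)=\chi_0:=\eta_0-T(0)$. Let $\Pi_N$ be the projection onto the first $N$ eigenfunctions of the form $a$. It is orthogonal both in $L^2$ and in $(X,a)$.

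Restricting $\chi$ and $\psi$ in (11) to the range of $\Pi_N$ gives a quadratic ODE with coefficients in $L^2(0,S)$. Let $\chi_N$ be its solution with initial value $\Pi_N\chi_0$.

The derivation of (12) applies unchanged to $\chi_N$. So $\chi_N$ exists on $[0,S]$ and is bounded in $L^\infty(0,S;L^2)\cap L^2(0,S;X)$, uniformly in $N$. By (11) and the two lemmas,
$$
\|\chi_N'\|_{X'}\le C\big(1+\mu+\|u\|_{H^1}+|\chi_N|\big)\|\chi_N\|+\kappa|\chi_N|\,\|T\|,
$$
so $\chi_N$ is bounded in $E$. By (A), a subsequence converges to some $\chi$ weakly in $E$ and strongly in $L^2(0,S;L^2)$, and $\chi(0)=\chi_0$.

Fix an eigenfunction $\psi$. The terms of (11) that are linear in $\chi_N$ converge weakly in $L^1(0,S)$. For the quadratic term, write
$$
b(\mathcal U\chi_N,\chi_N,\psi)=b(\mathcal U\chi,\chi_N,\psi)+b\big(\mathcal U(\chi_N-\chi),\chi_N,\psi\big).
$$
The first summand is linear in $\chi_N$, and the second tends to $0$ in $L^1(0,S)$ by (10). Thus $\chi$ satisfies (11) for each eigenfunction, and by density for all $\psi\in X$. Consequently
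$$
\eta=T+\chi,\qquad v=u+\mathcal U\chi,\qquad q_s=p_s+\overline{J\chi}
$$
satisfy (3), (5), (6) and $\eta(0)=\eta_0$.

### Step 4. The regularity clause (4)

The claim for $q_s$ is clear from its formula. For $v$ it suffices to show that $U=\mathcal U\chi$ satisfies $\|U\|_{H^2}\le C\|\chi\|$. By (9), $U$ solves
$$
L_1U=r:=\nabla(J\chi-\overline{J\chi})-fU^\perp,\qquad |r|\le C\|\chi\|,
$$
weakly, with test fields in $W$.

*The square.* Test with $\big(\sin(j\pi x)\cos(k\pi y)\cos(l\pi z/H),\,0\big)$, where $j\ge1$ and $k,l\ge0$. The Fourier coefficients of $U_1$ are those of $r_1$ divided by $\pi^2\big(A_h(j^2+k^2)+A_vl^2/H^2\big)$. Parseval's identity gives $\|U_1\|_{H^2}\le C|r|$. For $U_2$, exchange $x$ and $y$.

*Smooth $M$.* Let $\zeta(x,y)$ be a smooth vector field that is everywhere normal or everywhere tangent on $\partial M$, with $\partial_n\zeta=0$ there. Testing with scalar multiples $\psi\zeta\in W$ shows that $s=U\cdot\zeta$ weakly solves
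$$
L_1s=r\cdot\zeta-A_h\big(2\nabla U:\nabla\zeta+U\cdot\Delta\zeta\big).
$$
The boundary condition is homogeneous Neumann on the top and bottom. On the side it is homogeneous Dirichlet if $\zeta$ is normal, and homogeneous Neumann if $\zeta$ is tangent.

Even reflection in $z$ gives a pure Dirichlet or Neumann problem on $M\times(\mathbb R/2H\mathbb Z)$, whose boundary is smooth. After rescaling $z$, fact (B) gives $\|U\cdot\zeta\|_{H^2}\le C\|\chi\|$.

Four such fields span $\mathbb R^2$ at every point of $M\cup\partial M$. Take the unit normal and tangent, extended constantly along normals and cut off, together with the two coordinate fields multiplied by an interior cutoff. Hence $\|U\|_{H^2}\le C\|\chi\|$. This completes the proof. ∎

**Remark.** Steps 1–3 use neither (4) nor smoothness of $\partial M$. If (4) is dropped from the definition, the theorem holds for every bounded Lipschitz domain $M$ and every $f\in L^\infty(M)$.

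## 5. Recovering the statement of Farhat, Lunasin and Titi

**Unknowns.** The temperatures in [7] are our $T-T^*$ and $\eta-T^*$, so the errors are the same. Since $\partial_nT^*=0$, this shift turns (6) into their weak temperature equation with source $Q+K_h\Delta T^*$. Under (4), Green's formula shows that (5) is the momentum equation with its boundary conditions. (The tangency of the test fields is left implicit in [7].) Their additional requirement $\partial_t\eta\in L^1(0,S;X')$ holds because $\eta\in E$. Their reference solutions, the strong solutions on the attractor, are among ours.

**The condition on $\mu$.** With a constant $C$ depending on the domain and the coefficients, [7] assumes
$$
\mu\ge2C\Big(1+5\widetilde R_a+4\|T^*\|_{L^2(M)}^2+\|T^*\|_{H^1(M)}^{4/3}\Big),\qquad
\widetilde R_a=4\alpha\widetilde K\|T^*\|_{L^2(M)}^2+8\widetilde K^2|Q|^2 .
$$
We have $\widetilde R_a\ge2\widetilde Kg^2$. With $C=\kappa^2/\widetilde K$, their condition therefore implies $\mu\ge20\kappa^2g^2$. By (8), both squared errors are then $O(e^{-9\mu t/10})$. The term $\|T^*\|_{H^1(M)}^{4/3}$ is not needed.

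**The constant $c_0$.** Hypothesis (7) is the form in which the proof in [7] uses the approximation property. That property is displayed there as $|\psi-I_h\psi|^2\le c_0h^2\|\psi\|_{H^1}^2$. If $\|\psi\|_{H^1}^2\le K_1\|\psi\|^2$, the displayed form implies the first inequality in (7) once $c_0$ is chosen to be at least $K_1$. For arbitrary $c_0$ in the displayed form, our theorem applies whenever $\mu c_0K_1h^2\le1$.

Some such normalization is necessary. Otherwise $I_h=-\mathrm{Id}$, $c_0=1/(4\mu)$ and $h^2=16\mu$ would be admissible. With zero forcing and $T=0$, an eigenfunction $\varphi(z)$ of $L_2$ with eigenvalue $\lambda<\mu$ would then give the growing solution $v=0$, $\eta=e^{(\mu-\lambda)t}\varphi$.
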